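\documentclass{article}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bs}{\mathbf{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title{Confinement and Periodic Motions of a Relativistic Charge\\ near an Arbitrary Closed Wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lorentz force equation in the field of a smooth closed wire of arbitrary shape, superposed with a smooth external field. For time-periodic data, a particle can reach the wire exactly at the zeros of the current. If the current has no zeros, every neighborhood of the wire confines forever a set of quasi-periodic motions of positive measure and infinitely many periodic motions. Bound motions of this kind do not exist if the current changes sign. For a steady current and any $T$-periodic external field, there are infinitely many $T$-periodic solutions as soon as $T$ exceeds the length of the wire. In the magnetostatic case, on every energy level, the proportion of initial data lying on invariant tori tends to one at the wire. No symmetry, smallness or non-resonance condition is assumed. The proofs use the distance to the wire as a small parameter, and combine a multiscale KAM argument with a finite-dimensional reduction of the action.
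\end{abstract}

\section{Introduction}

The motion of a charge near an infinite straight wire is classical (see \cite{ALP,Yaf}): \textsl{if the current is steady, the particle never reaches the wire, its distance to the wire is periodic in time, and it drifts parallel to the current.} This description rests on the conservation of the longitudinal and angular momenta. Both laws are lost when the wire is bent into a general curve, and the energy is lost as well when the field depends on time.

The aim of this paper is to show how much of the picture survives for an arbitrary smooth closed wire. We consider the Lorentz force equation
\begin{equation}\label{LFE}
\frac{d}{dt}\left(\frac{\dot q}{\sqrt{1-|\dot q|^2}}\right)=E(t,q)+\dot q\times B(t,q),\qquad E=-\nabla V-\partial_tA,\quad B=\nabla\times A,
\end{equation}
where $A$ is the retarded potential of the wire plus a smooth external potential, and $V$ is smooth. The wire itself produces no scalar potential.

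The critical point theory for \eqref{LFE} goes back to Arcoya, Bereanu and Torres \cite{ABT}, and singular scalar potentials are treated in \cite{AS,BDP,GT}. Garz\'on and L\'opez-Mart\'inez extended the theory to the case $V\equiv0$, with fields generated by currents as their motivation. They found one non-constant periodic solution by minimization \cite{GLM}, and a second one through a local linking theorem \cite{GLM2}. The latter result concerns vector potentials of class $C^2$ in the whole space, and assumes an isolated equilibrium at which $\nabla A$ is small. It does not cover wires, whose potential is unbounded along a curve.

For wires, the results known to us on confinement and periodic motion use a continuous symmetry. Gasc\'on and Peralta-Salas \cite{GP1,GP2} studied the impossibility of reaching the wires in symmetric configurations. Aguirre, Luque and Peralta-Salas \cite{ALP} obtained a trapping region and quasi-periodic orbits for the circular wire. Time-periodic currents on a straight wire, seen as perturbations of a steady current, were studied by Garz\'on and Mar\`o \cite{GM} in the Newtonian case, and in \cite{GT2,XXZ} for \eqref{LFE}.

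Our main result is Theorem~\ref{thm:periodic}, which holds for any shape of the wire and any amplitude of the periodic current. Collisions are possible precisely when the current vanishes. A current without zeros binds to the wire a set of particles of positive measure, together with infinitely many periodic orbits. A current that changes sign binds none.

For steady currents more is true. Theorem~\ref{thm:harmonic} gives infinitely many $T$-periodic solutions in every smooth $T$-periodic external field, provided that $T$ is larger than the length of the wire. Theorem~\ref{thm:static} shows that, in the magnetostatic case, asymptotically almost every orbit near the wire is quasi-periodic, on each energy level.

The difficulty is that these problems are not small perturbations of an integrable one. The electric field along the wire has order one and may resonate with the circulation of the particle. In addition, the transverse motion has two fast frequencies, which resonate with each other. The abstract Theorem~\ref{thm:abstract} deals with both obstacles. Its ingredients are classical: averaging and KAM theory with several time scales, as in Arnold \cite{Arn}; a treatment of the longitudinal resonance modelled on Ortega's small twist theorems \cite{Or1,Or2}; and the Birkhoff--Lewis argument \cite{Mos}.

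Section~\ref{sec:abstract} is devoted to the abstract theorem. Periodic currents are treated in Section~\ref{sec:periodic} and steady ones in Section~\ref{sec:steady}. Appendix~\ref{app:potential} expands the retarded potential at the wire, and Appendix~\ref{app:twist} verifies the twist condition.

\section{The multiscale persistence theorem}\label{sec:abstract}

Smooth means $C^\infty$. We write $\T_a=\R/a\Z$ and $\T=\T_{2\pi}$. For functions depending on a parameter $\eps\to0$, the notation $f=O(\mu)$ means that $f$ \emph{and each of its derivatives} are bounded by a constant times $\mu$ on each compact set. Such a function only needs to be defined on a given compact set when $\eps$ is small. A Hamiltonian system is specified by its Poincar\'e--Cartan form $\Theta$, to which closed forms may be added freely.

\begin{definition}
A \emph{KAM torus} is a smooth invariant torus on which the flow is smoothly conjugate to a Diophantine linear flow. Its dimension is the number of degrees of freedom, plus one if time is regarded as a periodic variable.
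\end{definition}

Let $\cJ\subset\R^2$ be open and nonempty. We use variables $(\varphi,J,t)\in\T^2\times\cJ\times\T_T$ and $(s,w)\in\T_\ell\times(0,\infty)$, and assume:
\begin{itemize}
\item[(H1)] $n:\cJ\to\R$ is smooth and $\det D^2n\neq0$ almost everywhere.
\item[(H2)] $\beta:\T_T\to(0,\infty)$ and $b:\T_\ell\times\T_T\to\R$ are smooth, and $R=O(\eps^{1/2})$ is a function of all the variables present.
\end{itemize}

\begin{theorem}\label{thm:abstract}
Assume \textnormal{(H1)} and \textnormal{(H2)}.
\begin{enumerate}
\item[(i)] Consider the system
\begin{equation}\label{formI}
\Theta=\eps J\cdot d\varphi-\big(\beta(t)n(J)+R\big)dt.
\end{equation}
For every compact $\mathcal C\subset\cJ$, the set $\T^2\times\mathcal C\times\T_T$ is covered, up to measure $o(1)$, by KAM tori on which $J$ oscillates by $o(1)$. For small $\eps$ there is also a $T$-periodic solution in a compact set independent of $\eps$.
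\item[(ii)] Consider the system
\begin{equation}\label{formII}
\Theta=\eps J\cdot d\varphi+\eps^{-1}w\,(ds-dt)-\Big(\beta(t)n(J)-\tfrac12\beta(t)\log w-b(s,t)+R\Big)dt.
\end{equation}
There are a compact set and a sequence $\eps_k\to0$ such that, for $\eps=\eps_k$, this set contains a periodic orbit and a union of KAM tori of positive measure.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}

In \eqref{formII}, the angles $\varphi$, $t$ and $s-t$ move with speeds of order $\eps^{-1}$, $1$ and $\eps$. The term $b$ is as large as the term $\log w$, which provides the twist in $s$. We first remove $b$, choosing $\eps$ according to the continued fraction of $T/\ell$. We then average to high order, first in $\varphi$ and afterwards in $(s,t)$. The resulting integrable part is badly conditioned, but only by a fixed power of $\eps$, whereas the remainder can be made smaller than any prescribed power. Proposition~\ref{prop:kam} shows that this is enough.

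All averaging steps use one identity. Add a variable $e$ conjugate to $t$ and split $\cH=e+H$ as $\cH_0+\cH_1$, with $\cH_1$ independent of $e$. Let $\chi$ be independent of $e$, with Hamiltonian vector field $X_\chi$ and flow $\Phi^\sigma$, and put $\rho=X_{\cH_0}\chi$. Then
\[
\cH\circ\Phi^1=\cH_0+\cH_1\circ\Phi^1-\int_0^1\rho\circ\Phi^\sigma d\sigma .
\]
Suppose that $\cH_1$ and $\rho$ are $O(\mu)$, and that the components of $X_\chi$ along the variables on which they depend are $O(\mu')$, with $\mu'\to0$. It follows that
\begin{equation}\label{lie}
\cH\circ\Phi^1=\cH-\rho+O(\mu\mu').
\end{equation}
Each step shrinks the domain slightly, and only finitely many steps are made.

\subsection{A KAM theorem with polynomial threshold}

In this subsection all angles, including time, have period one. We use the following form of the KAM theorem, due to P\"oschel \cite{Pos}; see also \cite{Bou,Sal}.

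\begin{theorem}\label{thm:poschel}
For each $m\geq2$ there is an integer $r\geq2$ with the following property. Let $h$ be real analytic near a closed box $\mathcal B\subset\R^m$, with $\nabla h$ a diffeomorphism, and let $\delta>0$. If $g$ is smooth and $\|g\|_{C^r}$ is small enough, then a compact subset of $\T_1^m\times\mathcal B$ of relative measure at least $1-\delta$ is a union of smooth Lagrangian graphs invariant under the flow of $h+g$. On each of them the flow is conjugate to a Diophantine linear flow by a smooth diffeomorphism homotopic to the identity.
\end{theorem}

The threshold here depends on $h$. To avoid this dependence we take the frequencies as parameters, following a well-known device (see \cite{Bou,BHS}), and then regard the parameters as additional actions.

\begin{proposition}\label{prop:kam}
Let $r$ correspond to $m=2d+2$. For every $C>0$ there is $N$ with the following property. Let $\Omega\subset\R^d$ be a box with sides at least $\eps^C$, let $2\Omega$ be the concentric box of double size, and let $H=K(p)+f(\theta,p,t)$ be smooth on $\T_1^d\times2\Omega\times\T_1$, with
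\[
\|K\|_{C^{r+2}}+\sup\|(D^2K)^{-1}\|\leq\eps^{-C},\qquad \|f\|_{C^r}\leq\eps^N .
\]
Then the following holds as $\eps\to0$, uniformly in $\Omega$ and $H$.
\begin{enumerate}
\item[(a)] KAM tori cover $\T_1^d\times\Omega\times\T_1$ up to relative measure $o(1)$.
\item[(b)] If $j\nabla K(p_*)\in\Z^d$ for some $p_*\in\Omega$ and some integer $1\leq j\leq\eps^{-C}$, there is a $j$-periodic solution.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Lambda=\eps^{-C}$. On a ball of radius $\Lambda^{-3}$ centered in $\Omega$, the matrix $D^2K$ is constant up to a factor $\mathrm{Id}+o(1)$. Hence $\nabla K$ is a diffeomorphism there, its image contains the ball of radius $\Lambda^{-5}$ about the image of the center, and the derivatives of its inverse up to order $r$ are bounded by a power of $\Lambda$.

(a) Let $M$ be an integer comparable to a large fixed power of $\Lambda$. Consider the local inverses $\xi(v)$, $|v|_\infty\leq4$, defined by $M\nabla K(\xi(v))=k+v$ with $k\in\Z^d$. Their derivatives of orders $1,\dots,r$ are bounded by one. The cells $\xi([0,1]^d)$ which meet $\Omega$ cover $\Omega$, lie in $2\Omega$ and have disjoint interiors. It suffices to treat one cell.

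Let $\lambda=M^{-2}$. For fixed $v$, the substitution $t=M\tau$, $\theta=\vartheta+k\tau$, $p=\xi(v)+\lambda z$, with $|z|_\infty\leq1$, gives the Hamiltonian $v\cdot z+g(\vartheta,\tau,z,v)$, where
\[
g=\frac M\lambda\Big(K(\xi+\lambda z)-K(\xi)-\lambda\nabla K(\xi)\cdot z+f(\vartheta+k\tau,\xi+\lambda z,M\tau)\Big).
\]
In all its variables, $\|g\|_{C^r}$ is at most a constant times $M\lambda\Lambda+M\lambda^{-1}(M\Lambda)^r\eps^N$. This tends to zero if $N$ is large. Now consider the autonomous Hamiltonian
\[
u\cdot z+u_0e+u_0\,g(\vartheta,\tau,z,u/u_0),\qquad (z,e,u,u_0)\in[-1,1]^{d+1}\times[-1,3]^d\times[1,2].
\]
Here $(z,e)$ is conjugate to $(\vartheta,\tau)$, and $(u,u_0)$ is conjugate to new angles $\psi$. The quadratic part is fixed and nondegenerate, so Theorem~\ref{thm:poschel} applies with $\delta=o(1)$.

On each of its tori the first integrals $u,u_0$ are constant. Since the torus is the graph of a closed form, that form does not depend on $\psi$, and neither does the vector field on the torus. The $\psi$-derivatives of the first $d+1$ components of the linearizing diffeomorphism are therefore first integrals with zero mean, so they vanish. Thus the torus projects onto a KAM torus of $v\cdot z+g$, with $v=u/u_0$.

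This is a KAM torus of $H$ with time taken modulo $M$. Its slices at times $t$ and $t+1$ are graphs of cohomologous closed forms, so they intersect. By minimality the torus is invariant under $t\mapsto t+1$. This map commutes with the flow, so it is a translation in the linearizing coordinates. The torus therefore descends to a KAM torus with time modulo one.

By Fubini's theorem there is a $z$ such that $(\theta,\xi(v)+\lambda z,t)$ lies on one of these tori for all $(\theta,v,t)\in\T_1^d\times[-\frac12,\frac32]^d\times\T_1$ outside a set of measure $o(1)$. The map $v\mapsto\xi(v)+\lambda z$ has almost constant Jacobian. Its image contains the cell because $\lambda\ll(M\Lambda)^{-1}$. This proves (a).

(b) In the variables $(\theta-t\nabla K(p),p)$, the vector field on $0\leq t\leq j$ has $C^1$ norm at most $\eps^N$ times a fixed power of $\Lambda$. So the time-$j$ map is $(\theta+j\nabla K(p),p)$ up to a $C^1$ error of the same type. By the contraction principle, for each $\theta$ there is a unique $p=P(\theta)$ near $p_*$ for which the angle advances by exactly $j\nabla K(p_*)$. Let $(\theta,\tilde P(\theta))$ be the image point. As the map is exact symplectic, $(\tilde P-P)\cdot d\theta$ is an exact form on the torus. It has a zero, which gives the solution.
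\end{proof}

\subsection{Averaging argument}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
We treat both cases together. In case (i), omit the variables $(s,w)$ and Steps 1 and 3. Let $\bar\beta$ be the mean of $\beta$, and put $\kappa=\bar\beta/2$ and $\alpha=T/\ell$.

\emph{Step 1: removal of $b$.} Let $S=-\frac12\beta\log w-b$ and $\cH_0=e+\eps^{-1}w$. The operator $X_{\cH_0}=\partial_t+\partial_s$ multiplies the Fourier mode $e^{2\pi i(js/\ell+mt/T)}$ by $2\pi i(j\alpha+m)/T$.

If $\alpha$ is irrational, let $d_k$ be the denominators of its convergents and take $\eps=d_k^{-2}$. Then $|j\alpha+m|\geq1/(2d_k)$ for $|j|<d_k$ and $(j,m)\neq0$. Let $\rho$ be the sum of these modes of $S$. The modes with $|j|\geq d_k$ add up to $O(\eps^{1/2})$. The equation $X_{\cH_0}\chi=\rho$ has a solution $\chi=O(d_k)$, and the $(s,w)$-components of $X_\chi$ are $O(\eps d_k)$. By \eqref{lie}, $S$ is replaced by $-\kappa\log w$, up to a constant and $O(\eps^{1/2})$.

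If $\alpha$ is rational, the nonzero divisors are bounded below. The same step, for any small $\eps$, replaces $S$ by $-\kappa\log w-\bar b(s-t)$, where $\bar b$ has both periods $\ell$ and $T$. Let $\psi'$ be the multiple of $e^{-\bar b/\kappa}$ with mean one. The change
\[
\tilde s=t+\psi(s-t),\qquad \tilde w=w/\psi'(s-t)
\]
preserves $w(ds-dt)$ and turns $-\kappa\log w-\bar b$ into $-\kappa\log\tilde w$ plus a constant. In both cases we arrive at
\[
H=\eps^{-1}w-\kappa\log w+\beta(t)n(J)+O(\eps^{1/2}).
\]

\emph{Step 2: the fast angles.} By (H1), for almost every $J_0$ there is $c>0$ such that $\omega=\nabla n(J_0)$ satisfies
\begin{equation}\label{dioph}
|\det D^2n(J_0)|\geq c,\qquad |\omega\cdot k|\geq c|k|^{-2}\quad\text{for all }k\in\Z^2\setminus\{0\}.
\end{equation}
Fix such a point. Put $\eta=\eps^{1/6}$ and $J=J_0+\eta y$, with $y$ bounded. Take
\[
\cH_0=e+\eps^{-1}w-\kappa\log w+\beta(t)\big(n(J_0)+\eta\,\omega\cdot y\big),
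\]
so that $\cH_1=O(\eta^2)$ and the perturbation is $O(\eta^3)$. Suppose that the part $f$ of $H$ with zero mean in $\varphi$ is $O(\eta^m)$, with $m\geq3$. Set $\chi=\eps\beta^{-1}(\omega\cdot\partial_\varphi)^{-1}f=O(\eps\eta^m)$. Then $\rho=f+O(\eps\eta^m)$ and $X_\chi=O(\eta^{m-1})$. By \eqref{lie}, the new $f$ is $O(\eta^{m+1})$. For any prescribed $M$, finitely many steps give
\begin{equation}\label{afterfast}
H=\eps^{-1}w-\kappa\log w+\beta(t)n(J_0+\eta y)+\bar R(y,s,w,t)+O(\eta^M),\qquad\bar R=O(\eta^3).
\end{equation}

\emph{Step 3: the slow angle.} There are $c_1>0$ and $w_0=w_0(\eps)\in[1,2]$ such that $\nu=1-\eps\kappa/w_0$ satisfies
\[
|j\nu\alpha+m|\geq c_1\eps j^{-2}\quad\text{for all integers }j\neq0\text{ and }m.
\]
Indeed, $\nu\alpha$ ranges over an interval of length $l=\eps\kappa\alpha/2$. The excluded part has measure at most $\sum_{j\geq1}(jl+3)\,2c_1\eps j^{-3}$, which is less than $l$ if $c_1$ is small.

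Put $w=w_0+\eta z$, with $z$ bounded, and set aside the last term of \eqref{afterfast}. Up to a constant, the rest of $\cH$ is $\cH_0+O(\eta^2)$, now with $\cH_0=e+\eps^{-1}\eta\nu z+\beta(t)n(J_0+\eta y)$. Suppose that the part $f$ of $\bar R$ with zero mean in $(s,t)$ is $O(\eta^m)$. Then $\chi=(\partial_t+\nu\partial_s)^{-1}f=O(\eps^{-1}\eta^m)$. Its vector field has no $y$-component, its $(s,z)$-components are $O(\eta^{m-1})$, and its $\varphi$-component is $O(\eps^{-2})$. Nothing depends on $\varphi$, so \eqref{lie} again improves $f$ to $O(\eta^{m+1})$. We repeat this until $m=M$.

\emph{Step 4: conclusion.} The only time-dependent term left in the main part is a function of $(y,t)$. It is replaced by its mean through a function $\chi(y,t)$, whose flow only translates $\varphi$ by $O(\eps^{-2})$. The composition of the changes made after Step 2 has all its derivatives bounded by constants times $\eps^{-2}$. Hence $H=K(y,z)+f$, where $\|f\|_{C^r}$ is at most a constant times $\eta^M\eps^{-2r}$, and
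\[
D^2K=\eta^2\Big(\operatorname{diag}\big(\bar\beta D^2n(J_0),\,\kappa w_0^{-2}\big)+O(\eta)\Big).
\]
The canonical actions are $p=(\eps\eta y,\eps^{-1}\eta z)$. After normalizing the periods, Proposition~\ref{prop:kam} applies on $|(y,z)|_\infty\leq2$ with $C$ independent of $M$, provided that $M$ is large.

In case (ii), the range of $\nabla_pK$ contains a ball of radius comparable to $\eps\eta$. So part (b) applies with $j=\lceil\eps^{-2}\rceil$, and (ii) follows. In case (i) the radius is comparable to $\eta/\eps$, and we may take $j=1$.

It remains to prove the measure statement in (i). The points of $\mathcal C$ that satisfy \eqref{dioph} form a compact set $\mathcal C_c$, and $|\mathcal C\setminus\mathcal C_c|\to0$ as $c\to0$. All the estimates are uniform for $J_0\in\mathcal C_c$. Cover $\mathcal C_c$ by at most a constant times $\eta^{-2}$ squares $|y|_\infty\leq1$ centered in it. The changes of variables preserve measure and move $y$ by $o(1)$, so each square contributes an exceptional set of measure $o(\eta^2)$. Let $\eps\to0$ and then $c\to0$.
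\end{proof}

\section{The Lorentz force equation for a periodic current}\label{sec:periodic}

Let $\Gamma\subset\R^3$ be a smooth embedded closed curve of length $\ell$, parametrized by arclength by $c:\T_\ell\to\R^3$. It carries a smooth $T$-periodic current $I(t)$. We consider \eqref{LFE} with
\begin{equation}\label{potential}
A(t,q)=\int_0^\ell\frac{I\big(t-|q-c(\sigma)|\big)}{|q-c(\sigma)|}\,c'(\sigma)\,d\sigma+A^{\rm ext}(t,q).
\end{equation}
The potentials $A^{\rm ext}$ and $V$ are $T$-periodic in $t$ and smooth for $q$ near $\Gamma$. They may, for example, be produced by other wires. Throughout,
\[
r=\operatorname{dist}(q,\Gamma),\qquad\gamma=(1-|\dot q|^2)^{-1/2},\qquad\Pi=\gamma\dot q,\qquad\beta=2I.
\]
A solution is called \emph{$\delta$-bound} on a time interval if $\gamma r\leq\delta$ there. In particular it stays within distance $\delta$ of the wire.

\begin{theorem}\label{thm:periodic}
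Under the above assumptions, the following statements hold.
\begin{enumerate}
\item[(a)] There is a solution with $r(t)\to0$ as $t\uparrow t_*$ if and only if $I(t_*)=0$.
\item[(b)] Suppose that $I$ has no zeros. For every $\delta>0$, the solutions that are $\delta$-bound on $\R$ include a union of four-dimensional KAM tori of positive measure in the extended phase space. They also include infinitely many geometrically distinct periodic solutions, whose periods are multiples of $T$.
\item[(c)] Suppose that $I$ changes sign. Then, for small $\delta$, no solution is $\delta$-bound on an interval of length $2T$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $|\dot q|<1$, part (a) implies that all solutions are global in the field of finitely many disjoint closed wires whose currents do not vanish.
\end{remark}

\subsection{Hamiltonian framework}

Choose a smooth periodic orthonormal frame $(c',e_1,e_2)$, and write $q=c(s)+x_1e_1(s)+x_2e_2(s)$ near $\Gamma$, so that $r=|x|$. There are smooth functions $k(s)\in\R^2$ and $\tau(s)\in\R$ with
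\[
\partial_sq=(1-k\cdot x)\,c'+\tau\,(x_1e_2-x_2e_1).
\]
The subscripts $\parallel$ and $\perp$ denote components along $c'$ and $(e_1,e_2)$, and $A_s=A\cdot\partial_sq$. Equation \eqref{LFE} corresponds to $\Theta=P\,ds+p\cdot dx-H\,dt$, where
\begin{equation}\label{ham}
H=\sqrt{1+|\Pi_\perp|^2+\Pi_\parallel^2}+V,\qquad \Pi_\perp=p-A_\perp,\qquad \Pi_\parallel=\frac{P-A_s-\tau\,x\wedge\Pi_\perp}{1-k\cdot x}.
\end{equation}

We call \emph{remainder} a function of the form $rf_0+x_1f_1+x_2f_2$, where $f_i=f_i(s,t,x,\rho)$ is evaluated at $\rho=r$, is smooth for small $x$ and small $\rho>0$, and satisfies
\[
|(\rho\partial_\rho)^j\partial^\alpha_{s,t,x}f_i|\leq C_{j,\alpha}|\log\rho|\quad\text{for all }j,\alpha.
\]
After a substitution $x=\lambda X$, a remainder is $O(\lambda|\log\lambda|)$ on $\{X\neq0\}$. The next lemma is proved in Appendix~\ref{app:potential}.

\begin{lemma}\label{lem:potential}
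After a $T$-periodic gauge transformation near $\Gamma$, there are smooth periodic functions $a(t)$ and $V_0(s,t)$ such that
\[
A_s+\beta(t)\log r-a(t),\qquad A_\perp,\qquad V-V_0(s,t)
\]
are remainders. If the data do not depend on $t$, neither does the gauge transformation.
\end{lemma}

\begin{lemma}\label{lem:estimates}
There is $C>0$ such that every solution near $\Gamma$, with velocity $v$, satisfies
\begin{gather}
|\dot P|+|P-\Pi_\parallel+\beta\log r|\leq C(1+\gamma r),\qquad|\dot\gamma|\leq C|\log r|,\label{est}\\
\Big|\frac d{dt}(x\cdot p)-\gamma|v_\perp|^2+\beta v_\parallel\Big|\leq C\big(\gamma r+r|\log r|\big).\label{virial}
\end{gather}
\end{lemma}

\begin{proof}
For any derivation $D$ we have $DH=v_\perp\cdot D\Pi_\perp+v_\parallel D\Pi_\parallel+DV$. The singular term $\beta(t)\log r$ does not depend on $s$, so $|\partial_s\Pi_\perp|+|\partial_s\Pi_\parallel|\leq C(1+\gamma r)$. This bounds $\dot P=-\partial_sH$. The rest of \eqref{est} follows from \eqref{ham} and $\dot\gamma=E\cdot v$.

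Next, $\frac d{dt}(x\cdot p)=DH$ for $D=p\cdot\partial_p-x\cdot\partial_x$. By Lemma~\ref{lem:potential}, the quantities $D\Pi_\perp-\Pi_\perp$, $D\Pi_\parallel+\beta$ and $DV$ are bounded by the right-hand side of \eqref{virial}.
\end{proof}

\subsection{Collisions and reversal of the current}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}\,(a)]
Suppose that $r(t)\to0$ as $t\uparrow t_*$ and $\beta(t_*)\neq0$. For $t$ near $t_*$, \eqref{est} gives $|\log r|\leq C(|P|+\gamma)$, and hence $|\dot P|+|\dot\gamma|\leq C(|P|+\gamma)$. By Gronwall's lemma $|\log r|$ remains bounded, a contradiction.

Suppose now that $\beta(t_*)=0$. By Lemma~\ref{lem:potential}, $|E|+|B|\leq C(|\beta(t)|/r+|\log r|)$. Multiply the force by $\zeta(r/|t-t_*|)$, where $\zeta$ is continuous, vanishes on $[0,\frac18]$ and equals one on $[\frac14,\infty)$. Near $t_*$, the modified force is bounded by the integrable function $C\big|\log|t-t_*|\big|$. Carath\'eodory's theorem gives a local solution with $q(t_*)\in\Gamma$ and with $\dot q(t_*)$ normal to $\Gamma$, of length $\frac12$. It satisfies $r(t)/|t-t_*|\to\frac12$, so it solves \eqref{LFE} for $t\neq t_*$ near $t_*$.
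\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}\,(c)]
There are $\beta_0\in(0,1)$ and $t_0>0$ such that any interval of length $2T$ contains subintervals $\Delta_\pm$ of length $t_0$ on which $\pm\beta\geq\beta_0$. Let a solution be $\delta$-bound on such an interval.

By \eqref{est}, either $P>0$ throughout, or $P\leq4CT$ throughout. If $\delta$ is small, \eqref{est} gives $\Pi_\parallel\geq1$ on $\Delta_-$ in the first case, and $\Pi_\parallel\leq-1$ on $\Delta_+$ in the second. On that subinterval $|v|^2\geq\frac12$ and
\[
\gamma|v_\perp|^2-\beta v_\parallel\geq|v_\perp|^2+\beta_0|v_\parallel|\geq\beta_0/2.
\]
By \eqref{virial}, $x\cdot p$ increases there by at least $\beta_0t_0/4$. This is impossible for small $\delta$, since $|x\cdot p|\leq C\delta$.
\end{proof}

\subsection{Invariant tori and periodic solutions}

The bound particles travel along the current at almost the speed of light. In that regime the transverse motion is governed by a logarithmic potential, and changes of $I(t)$ act on it by mere rescalings. This is why the amplitude of $I$ plays no role.

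\begin{proof}[Proof of Theorem~\ref{thm:periodic}\,(b)]
Orient $\Gamma$ so that $\beta>0$, and put
\[
x=\eps^{3/2}X,\qquad p=\eps^{-1/2}Y,\qquad P=\eps^{-1}w,\qquad\text{with }X\neq0,\ w>0.
\]
By \eqref{ham} and Lemma~\ref{lem:potential},
\[
\Pi_\perp=\eps^{-1/2}Y+O(\eps),\qquad\Pi_\parallel=\eps^{-1}w+\beta\log r-a+O(\eps^{1/2}).
\]
Consequently $\gamma=\Pi_\parallel+(1+|\Pi_\perp|^2)/(2\Pi_\parallel)+O(\eps)$. Dropping a function of $t$ from the Hamiltonian, we obtain
\[
\Theta=\eps Y\cdot dX+\eps^{-1}w(ds-dt)-\Big(\frac{|Y|^2}{2w}+\beta(t)\log|X|+V_0(s,t)+O(\eps^{1/2})\Big)dt .
\]
Let $\hat X=\sqrt{\beta w}\,X$ and $\hat Y=Y/\sqrt{\beta w}$. Then
\[
\frac{|Y|^2}{2w}+\beta\log|X|=\beta\Big(\frac{|\hat Y|^2}2+\log|\hat X|\Big)-\frac\beta2\log(\beta w).
\]
By Lemma~\ref{lem:log}, on an open set there are action-angle variables $(\varphi,J)$ in which the expression in parentheses is a function $n(J)$ satisfying (H1). Up to an exact form,
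\[
Y\cdot dX=J\cdot d\varphi+\mu\,dw+\mu w\,\frac{\dot\beta}{\beta}\,dt,\qquad\mu=-\frac{\hat X\cdot\hat Y}{2w}.
\]
The term in $dt$ adds $O(\eps)$ to the Hamiltonian. The term in $dw$ disappears if $s-\eps^2\mu$ is taken as the new variable $s$. We have reached \eqref{formII} with $b=-V_0$, and Theorem~\ref{thm:abstract}\,(ii) applies.

On the compact set given by that theorem, $r$ is comparable to $\eps_k^{3/2}$ and $\gamma r$ to $\eps_k^{1/2}$. So the solutions obtained are $\delta$-bound for large $k$, and infinitely many of the periodic ones are distinct.
\end{proof}

\section{The Lorentz force equation for a steady current}\label{sec:steady}

In this section $I$ is a nonzero constant, and we orient $\Gamma$ so that $I>0$. The first result allows an arbitrary time-periodic external field.

\begin{theorem}\label{thm:harmonic}
If $T>\ell$, then \eqref{LFE} has infinitely many geometrically distinct solutions of minimal period $T$. They make one turn along $\Gamma$ per period, and their maximal distances to $\Gamma$ tend to zero.
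\end{theorem}

The threshold cannot be lowered for such solutions, because a particle cannot complete a turn close to $\Gamma$ in a time $T<\ell$. The second result concerns the magnetostatic case, in which $|\Pi|$ is conserved.

\begin{theorem}\label{thm:static}
Assume that $V\equiv0$ and that $A^{\rm ext}$ does not depend on $t$. Fix $u>0$. As $\rho\to0$, the set $\{0<r<\rho,\ |\Pi|=u\}$ is covered, up to relative Liouville measure $o(1)$, by three-dimensional KAM tori on which
\[
\max r\leq2e^{u/I}\min r.
\]
Moreover, the level $|\Pi|=u$ carries infinitely many periodic orbits with bounded periods.
\end{theorem}

\subsection{Hamiltonian framework}

The transverse motion is now governed by the central force Hamiltonian $|p|^2+\beta^2\log^2|\hat X|$. For each angular momentum $L\in\R$, the effective potential $L^2\rho^{-2}+\beta^2\log^2\rho$ is a proper, strictly convex function of $\log\rho$. Away from its minima, that is, from the circular orbits, there are analytic action-angle variables $(\varphi,\hat J)$. Here $\hat J_1>0$ is the radial action and $\hat J_2=L$. We write $p\cdot d\hat X=\hat J\cdot d\varphi+dW$, and denote the Hamiltonian by $F(\hat J)$. Rotations act as translations of $\varphi_2$ and preserve $W$. Define
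\[
h(w,J)=\sqrt{1+F(e^{w/\beta}J)} .
\]

\begin{lemma}\label{lem:h}
We have $\partial_wh>0$ and $\partial_{J_1}h>0$, and $\partial_{J_2}h$ is $J_2$ times a smooth positive function. The function $g(w)=h(w,(1,0))$ satisfies $g''>0$ and $g'(\R)=(0,1)$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the mean in $\varphi$. The radial frequency $\partial_1F$ is positive, and $\partial_2F=2L\langle|\hat X|^{-2}\rangle$. Averaging the Liouville form and the derivative of $\hat X\cdot p$ along the flow gives
\[
\hat J\cdot\nabla F=2\langle|p|^2\rangle=2\beta^2\langle\log|\hat X|\rangle .
\]
Hence $\partial_wh=\langle\beta\log|\hat X|\rangle/h>0$.

On the orbit with $L=0$ and $F=u^2$, write $\beta\log|\hat X|=u\cos\sigma$, with radial momentum $u\sin\sigma$. Then $|\dot\sigma|=2\beta/|\hat X|$, so
\[
g'=\frac u{\sqrt{1+u^2}}\cdot\frac{\int_0^{2\pi}\cos\sigma\,e^{(u/\beta)\cos\sigma}d\sigma}{\int_0^{2\pi}e^{(u/\beta)\cos\sigma}d\sigma}.
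\]
Both factors increase from $0$ to $1$ with positive $u$-derivative; for the second, the derivative is a variance divided by $\beta$. Finally, $w\mapsto u$ is an increasing diffeomorphism of $\R$ onto $(0,\infty)$.
\end{proof}

Put $x=\eps X$, $P=Q-\beta\log\eps$ and $w=Q-a(t)$. By \eqref{ham} and Lemma~\ref{lem:potential},
\begin{equation}\label{kinetic}
|\Pi|^2=|p|^2+(w+\beta\log|X|)^2+O(\eps|\log\eps|).
\end{equation}
Let $\hat X=e^{w/\beta}X$ and $J=e^{-w/\beta}\hat J$. Then
\[
p\cdot dX=J\cdot d\varphi+d(e^{-w/\beta}W)+\mu\,(dQ-\dot a\,dt),\qquad\mu=\beta^{-1}e^{-w/\beta}(W-p\cdot\hat X).
\]
Taking $s-\eps\mu$ as the new variable $s$, we obtain
\begin{equation}\label{steadyform}
\Theta=Q\,ds+\eps J\cdot d\varphi-(H_0+R)\,dt,\qquad H_0=h(Q-a(t),J)+V_0(s,t),\quad R=O(\eps^{1/2}).
\end{equation}

\subsection{Invariant tori on every energy level}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
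Here $V_0=0$, $a$ is constant and $R$ does not depend on $t$. The minimum of the effective potential increases with $|L|$ from $0$ to $\infty$. So $\{F=u^2\}$ is a connected arc, parametrized by $L$ in a symmetric interval. Let $\cJ$ be the open cone over it. By Lemma~\ref{lem:h}, the equation $F(e^{-n}J)=u^2$ defines an analytic function $n$ on $\cJ$, with $n(\lambda J)=n(J)+\log\lambda$. The quotient $\partial_2n/\partial_1n$ has the sign of $J_2$, so it is not constant. By Lemma~\ref{lem:twist}, (H1) holds.

Since $\partial_wh>0$, the energy level is a graph $Q=a-\beta n(J)+O(\eps^{1/2})$, on which $ds/dt$ is locally bounded below by a positive constant. Up to a closed form, the restriction of $\Theta$ to the level is
\[
\eps J\cdot d\varphi-\big(\beta n(J)+O(\eps^{1/2})\big)ds .
\]
This is \eqref{formI} with $s$ as time. Theorem~\ref{thm:abstract}\,(i) gives, for each small $\eps$, a closed orbit of bounded period with $r$ comparable to $\eps$. It also gives KAM tori. These remain KAM tori in the time $t$, because a smooth time change of a Diophantine linear flow is smoothly conjugate to a constant one. On them $w$ oscillates by $o(1)$, so \eqref{kinetic} yields $\max r/\min r\leq e^{2u/\beta}+o(1)$.

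Finally, parametrize the shell $\{\eps\leq r\leq2\eps,\ |\Pi|=u\}$ by the original $s$ together with $(X,\Pi)$. This identifies it with a fixed compact manifold, on which the normalized Liouville measure converges to a smooth positive measure. The circular orbits of the limit problem lie in the null set $X\cdot\Pi_\perp=0$. Off this set, the map to $(\varphi,J,s)$ converges in $C^1_{\rm loc}$ to a diffeomorphism onto its image. So the tori cover the shell up to relative measure $o(1)$. Summing over dyadic shells completes the proof.
\end{proof}

\subsection{Multiplicity of periodic solutions}

With a time-dependent field, $w$ varies by an amount of order one, and the ratio of the fast frequencies crosses rational values. We keep that ratio small and positive. The resonances which are crossed then have high order in the polar angle, and they only appear at high order in $\eps$.

\begin{lemma}\label{lem:nf}
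Consider \eqref{steadyform} on a relatively compact part of the region $0<\partial_{J_2}h<\frac1{40}\partial_{J_1}h$. An exact canonical $T$-periodic change of variables, $O(\eps^{1/2})$-close to the identity, transforms the Hamiltonian into
\[
\bar H(s,Q,J,t)+O(\eps^5),\qquad\text{with }\bar H=H_0+O(\eps^{1/2}).
\]
\end{lemma}

\begin{proof}
Let $\cP_m$ be the class of functions $\sum_{j=m}^9f_j+O(\eps^5)$, where $f_j=O(\eps^{j/2})$ is a trigonometric polynomial of degree at most $2j$ in $\varphi_2$. These classes are stable under differentiation, and $\cP_m\cP_{m'}\subset\cP_{m+m'}$.

The components of $X$ and $p$ have degree one in $\varphi_2$, while $|X|$, $|p|$ and $\mu$ do not depend on it. Expand each remainder by Taylor's formula in its argument $x$, keeping $\rho$ fixed. This shows that the error in \eqref{kinetic} and $V-V_0$ belong to $\cP_1$. Expanding the square root and the shift of $s$ then gives $R\in\cP_1$.

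Let $\omega=\nabla_Jh$. In our region, $|k\cdot\omega|\geq c|k|$ for all $k\in\Z^2$ with $|k_2|\leq18$, where $c>0$. Suppose that the part of the Hamiltonian with zero mean in $\varphi$ belongs to $\cP_m$, with leading term $f_m$ of zero mean. Then $\chi=\eps(\omega\cdot\partial_\varphi)^{-1}f_m$ is smooth, the components of $X_\chi$ belong to $\cP_m$, and $X_{e+H_0}\chi-f_m\in\cP_{m+1}$. Taylor's formula along the flow of $\chi$ shows that its time-one map subtracts $f_m$ from the Hamiltonian and adds only terms of $\cP_{m+1}$. Nine steps prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
We reduce the action to a function of finitely many variables, in the spirit of Bernstein and Katok \cite{BK}.

\emph{Step 1: the longitudinal problem.} For $J=(1,0)$, the system $H_0$ reads
\[
\dot s=g'(w),\qquad\dot w=\mathcal E(s,t):=-\dot a-\partial_sV_0 .
\]
Since $T>\ell$, Lemma~\ref{lem:h} provides $w_*$ with $g'(w_*)=\ell/T$. Let $M=1+T\max|\mathcal E|$. For this step only, modify $g$ outside $[w_*-M,w_*+M]$ so that $g''$ lies between positive constants.

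Divide $[0,T]$ into $m$ short intervals. On each of them the flow is a twist map, so any two real endpoints are joined by a unique trajectory. Its action $\int Q\,ds-H_0\,dt$ is smooth and tends to $+\infty$ with the distance between the endpoints. Let $G(\bs)$ be the sum of these actions for $\bs=(s_0,\dots,s_{m-1})$, with $s_m=s_0+\ell$. We take $\bs$ modulo a common shift by $\ell$, so that $G$ is proper and bounded below.

The minimizers of $G$ are $T$-periodic solutions. Each has $w=w_*$ at some time, so it satisfies $|w-w_*|\leq M-1$. Choose a regular value slightly above $\min G$, and let $\cU$ be a component of the corresponding sublevel set which contains a minimizer. Then $\cU$ is compact and connected, its broken trajectories lie in $|w-w_*|<M$, and
\begin{equation}\label{gap}
\min_{\cU}G<\min_{\partial\cU}G .
\end{equation}
From now on we return to the unmodified $g$.

\emph{Step 2: elimination of the actions.} For $\bs\in\cU$ and $J$ near $(1,0)$, these broken trajectories persist for $H_0$. Let $G(\bs,\phi)$ be their action when $J=(1,\phi)$. Since $h(w,\lambda J)=h(w+\beta\log\lambda,J)$, the action for $J=\lambda(1,\phi)$ is $G(\bs,\phi)-\beta\ell\log\lambda$. By Lemma~\ref{lem:h},
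\[
\partial_\phi G=-\int_0^T\partial_{J_2}h\,dt=-\phi\,G_1(\bs,\phi),\qquad\text{with }G_1>0 .
\]
For $\nu=(\beta\ell,\nu_2)$, define
\[
\cS(\bs,J)=G(\bs,\phi)-\beta\ell\log\lambda+\nu\cdot J .
\]
If $\nu_2=0$, then $(\lambda,\phi)=(1,0)$ is a critical point of $\cS(\bs,\cdot)$, with Hessian $\operatorname{diag}(\beta\ell,-G_1)$. For small $\nu_2>0$ it continues to a nondegenerate critical point $J(\bs)$. This point satisfies $\phi G_1=\lambda\nu_2$, so $J_2(\bs)>0$. Fix $\nu_2>0$ so small that $\cS(\bs,J(\bs))$ satisfies \eqref{gap}, and that Lemma~\ref{lem:nf} applies for $J$ near $J(\cU)$ and $|w-w_*|\leq3M$.

\emph{Step 3: the full system.} Let $\Phi$ and $\bar\Phi$ be the time-$T$ maps of the full Hamiltonian and of $\bar H$, in the variables of Lemma~\ref{lem:nf}. Trajectories of $\bar H$ starting in $|w-w_*|\leq M$ remain in $|w-w_*|\leq2M$ up to time $T$. Along them $J$ is constant. The functions $s$, $Q$ and $\eps(\varphi(t)-\varphi(0))$ do not depend on $\varphi(0)$, and converge smoothly to their counterparts for $H_0$.

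The map $\Psi=\bar\Phi^{-1}\circ\Phi$ is generated by the term $O(\eps^5)$ composed with the flow of $\bar H$. The $C^3$ norm of this composition is at most $C\eps^2$. Hence $\Psi$ is exact symplectic and differs from the identity by at most $C\eps$ in $C^2$.

Write $\Phi=\bar\Phi_{m-1}\circ\dots\circ\bar\Phi_1\circ(\bar\Phi_0\circ\Psi)$, according to the partition of $[0,T]$. Let $\bs\in\cU$, let $J$ be near $J(\bs)$, and let $\varphi\in\T^2$. For each $i$, the implicit function theorem determines the initial momentum $Q_i^+$ with which the $i$-th factor takes $s_i$ to $s_{i+1}$ and ends with action $J$. For $i=0$ we prescribe the initial angle $\varphi$, and the initial action $J^0$ is determined too. Let $Q_{i+1}^-$ be the final momenta, put $Q_0^-=Q_m^-$, and let $\Delta\varphi$ be the total advance of the angle.

Choose $\nu_\eps\in2\pi\eps\Z^2$ with $\nu_\eps\to\nu$. All the factors are exact symplectic, so there is a function $\cS_\eps(\bs,J,\varphi)$ with
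\[
d\cS_\eps=\sum_{i=0}^{m-1}(Q_i^--Q_i^+)\,ds_i+(\nu_\eps-\eps\Delta\varphi)\cdot dJ+\eps(J-J^0)\cdot d\varphi .
\]
Its critical points give fixed points of $\Phi$. By the preceding estimates, $\cS_\eps\to\cS$ in $C^2$ after adding constants. Thus $\partial_J\cS_\eps=0$ has a solution $J_\eps(\bs,\varphi)$ that converges uniformly to $J(\bs)$. By \eqref{gap}, the function $\cS_\eps(\bs,J_\eps(\bs,\varphi),\varphi)$ attains its minimum over $\cU\times\T^2$ in the interior.

For every small $\eps$, this minimum gives a $T$-periodic solution with $r$ comparable to $\eps$. It makes exactly one turn along $\Gamma$, so its minimal period is $T$. Letting $\eps\to0$ yields infinitely many distinct solutions.
\end{proof}

\begin{remark}
Two questions remain open. We do not know whether Theorem~\ref{thm:harmonic} extends to non-constant currents, for which Theorem~\ref{thm:periodic} provides periods that are multiples of $T$. Nor do we know whether bound motions exist when the current has zeros but does not change sign.
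\end{remark}

\appendix

\section{The retarded potential at the wire}\label{app:potential}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Since $q-c(s)$ is normal to $c'(s)$, we have $|q-c(s+\sigma)|^2=r^2+\sigma^2g(s,x,\sigma)$, with $g$ smooth and $g(s,0,0)=1$. Split the integral in \eqref{potential} by a cutoff near $\sigma=0$. The outer part is smooth near $\Gamma$. In the inner part substitute $v=\sigma\sqrt g$. With $z=(s,t,x)$, it becomes $W(z,r)$, where
\[
W(z,\rho)=\int_\R\frac{\Phi(z,v,D)}{D}\,dv,\qquad D=\sqrt{\rho^2+v^2}.
\]
Here $\Phi$ is smooth and compactly supported in $v$, and $\Phi_0(z)=\Phi(z,0,0)$ equals $I(t)c'(s)$ at $x=0$. Put $\Psi=D\partial_D\Phi-\Phi$. Differentiating and substituting $v=\rho\lambda$, we get
\[
\rho\partial_\rho W=\int_\R\Psi\big(z,\rho\lambda,\rho\sqrt{1+\lambda^2}\big)\frac{d\lambda}{(1+\lambda^2)^{3/2}} .
\]
The operator $\rho\partial_\rho$ acts on the integrand as $v\partial_v+D\partial_D$. The function $\Psi+\Phi_0$, and all its images under powers of this operator and of $\partial_z$, are bounded by constants times $D=\rho\sqrt{1+\lambda^2}$. Since $\int_\R(1+\lambda^2)^{-3/2}d\lambda=2$, it follows that
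\[
\big|(\rho\partial_\rho)^j\partial_z^\alpha(\rho\partial_\rho W+2\Phi_0)\big|\leq C_{j,\alpha}\,\rho .
\]
Integration in $\rho$ gives $W=-2\Phi_0(z)\log\rho+W_0(z)+\rho f_0(z,\rho)$, with $W_0$ smooth and all $(\rho\partial_\rho)^j\partial_z^\alpha f_0$ bounded. Therefore, up to remainders,
\[
A=-\beta(t)c'(s)\log r+A^0(s,t),\qquad\text{with }A^0\text{ smooth}.
\]
Let $a(t)$ be the mean of $A^0_\parallel$ in $s$, and set $\psi=A^0_\perp\cdot x+\int_0^s(A^0_\parallel-a)\,ds'$. The potentials $A-\nabla\psi$ and $V+\partial_t\psi$ have the required form.
\end{proof}

\section{The twist condition}\label{app:twist}

\begin{lemma}\label{lem:twist}
Let $n$ be analytic on a connected open cone in $\R^2$, with $n(\lambda J)=n(J)+\log\lambda$. If the direction of $\nabla n$ is not constant, then \textnormal{(H1)} holds.
\end{lemma}

\begin{proof}
We have $J\cdot\nabla n=1$, and so $D^2n\,J=-\nabla n\neq0$. If $\det D^2n$ vanished identically, the range of $D^2n$ would be spanned by $\nabla n$, whose direction would then be constant. An analytic function which does not vanish identically is nonzero almost everywhere.
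\end{proof}

\begin{lemma}\label{lem:log}
On the non-circular orbits with angular momentum $L>0$, the Hamiltonian $\frac12|Y|^2+\log|X|$ admits action-angle variables in which it satisfies \textnormal{(H1)}.
\end{lemma}

\begin{proof}
The effective potential is a proper, strictly convex function of $\log|X|$. So the radial action and $L$ are analytic action variables, with range $(0,\infty)^2$. The scaling $X\mapsto\lambda X$ gives $n(\lambda J)=n(J)+\log\lambda$.

Let $\xi_0\in(0,1)$ be the quotient of the least and the greatest radius of an orbit. The angle between these two points is
\[
\pi\,\frac{\partial_2n}{\partial_1n}=\int_{\xi_0}^1\frac{d\xi}{\sqrt{1-\xi^2+\varrho\log\xi}},\qquad\varrho=\frac{1-\xi_0^2}{|\log\xi_0|}.
\]
The radicand is concave and vanishes at both ends. As $\xi_0\to1$, its second derivative tends to $-4$, so the integral tends to $\pi/\sqrt2$. As $\xi_0\to0$, the radicand tends to $1-\xi^2$, and by concavity it is eventually at least $\frac12\min\{\xi-\xi_0,1-\xi\}$. The integrands are thus uniformly integrable, and the integral tends to $\pi/2$. The two limits differ, so Lemma~\ref{lem:twist} applies.
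\end{proof}

\end{document}
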